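\documentclass[12pt]{iopart}
\usepackage{iopams}

\def\rt{\mathfrak{r}}
\def\at{\mathfrak{a}}
\def\bt{\mathfrak{b}}
\def\rc{r_\mathrm{c}}
\def\Tc{T_\mathrm{c}}
\def\wc{w_\mathrm{c}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\res{\oint\frac{\rmd\lambda}{2\pi\rmi}\,}
\def\finis{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\begin{document}
\title{A finite Lenard chain and the Painlev\'e hierarchies of the Hermitian matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Alvarez, Mart\'{\i}nez Alonso and Medina determined which equation of the Painlev\'e~I or Painlev\'e~II
hierarchy governs the formal double scaling limit of a given critical Hermitian matrix model with even
potential. We give a short, self-contained proof of their result for every order of criticality. The discrete
string equation is the end of a finite chain of linear difference relations, and the leading Taylor terms of
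this chain are the recursion relations of the two hierarchies. For two merging cuts the proof also removes the
hypothesis that the solution be symmetric.
\end{abstract}
\maketitle

\section{Introduction}
Near a critical point of a random matrix model, the difference equation satisfied by the recurrence coefficients
of the orthogonal polynomials turns into a differential equation of Painlev\'e type~\cite{DI95}. For any one
potential this can be checked by Taylor expansion. For a critical point of arbitrary order $m$, however, the
differential equation is preceded by about $2m$ orders of cancellations. The purpose of this paper is to account
for these cancellations by an elementary argument.

We consider the models
\begin{equation}
  Z_N=\int_{\mathbf{R}^N}\rme^{-N\sum_i V(z_i)}\prod_{i<j}(z_i-z_j)^2\,\rmd z_1\cdots\rmd z_N
\end{equation}
with a real even potential
\begin{equation}
  V=\sum_{k=1}^{p}g_{2k}\lambda^k,\qquad \lambda=z^2,\qquad g_{2p}>0.
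\end{equation}
The monic orthogonal polynomials for the weight $\rme^{-NV}$ obey $zP_n=P_{n+1}+r_nP_{n-1}$, and we study the
formal expansions of $r_n$ when $N\to\infty$ and $n/N$ approaches a critical value $\Tc$.

The Painlev\'e~I hierarchy entered this subject through two-dimensional gravity (see~\cite{DI95}), and the
Painlev\'e~II hierarchy through unitary and two-cut models~\cite{PS90,DSS90,CM91,HO92}. Bleher and
Eynard~\cite{BE03} derived the latter from a scaling ansatz for the critical densities proportional to
$(z-c)^{2m}\sqrt{4-z^2}$, and the two hierarchies are related to rescaled spectral curves in~\cite{BER09,MC11}.
The result that concerns us is due to \'Alvarez, Mart\'{\i}nez Alonso and Medina~\cite[theorems~2 and~3]{AMM}.
It gives the Painlev\'e equation of a general even critical model with all its constants. Its difficult part is
the merging of two cuts. There the proof in~\cite{AMM} solves a quadratic system for a resolvent, decomposes each
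order of the solution into partial fractions, derives parity constraints on the resulting doubly indexed
coefficients, and removes the contribution of the outer endpoints by a further induction.

We use instead finitely many polynomials $Q_0,Q_1,\ldots$ in the $r_n$. The first is the left-hand side of the
string equation, and consecutive ones are linked by one linear relation, of which only the leading Taylor terms
are needed. The main point is to fix the constants of integration. To this end we solve the non-alternating half
of the string equation with an arbitrary right-hand side, and leave the alternating half aside until the end.
Everything that has to be integrated is then a differential polynomial without constant term, and so is
determined by its derivative. None of the four steps just listed is required.

The ingredients have precedents. The linear relation is the Lenard recursion of the Volterra lattice, and it
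appears in~\cite[theorem~1]{AMM}. Polynomials like our $Q_j$ occur in the Lax pair of the string
equation~\cite{FIK92}. Combinations of lattice flows were shown to tend to the KdV flows in~\cite{ZR95,ZLC}, in
the second paper by expanding the recursion operator. Our treatment of the one-cut case follows this idea and is
close to that of~\cite{AMM}. Solving half of the string equation first is a formal Lyapunov-Schmidt reduction,
and for $m=1$ it is done by explicit calculation in~\cite{BE03,BI03}. Our contribution is the use of this
reduction, without calculating it, to integrate the chain for all $m$.

Section~2 constructs the chain and defines formal solutions. Section~3 treats the one-cut case, which shows the
method in its simplest form. Section~4 restates the conditions for a merging of two cuts, and section~5 proves
the main theorem and applies it to two examples. As in~\cite{AMM}, the theorems are statements about formal
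power series.

\section{The discrete string equation}
Let $L$ be the matrix whose only nonzero entries are $L_{n,n+1}=1$ and $L_{n,n-1}=r_n$. Integrating the
derivative of $P_nP_{n-1}\rme^{-NV}$ over the real line gives the string equation
\begin{equation}
  \label{string}
  V_z(L)_{n,n-1}=\frac{n}{N}.
\end{equation}
Its left-hand side involves only the $r_k$ with $|k-n|<p$. Since $n$ will be large, we may let the indices run
over $\mathbf{Z}$ and regard the $r_k$ as independent variables.

\subsection{The Lenard chain}
We use the generating function of~\cite{AMM},
\begin{equation}
  U_n=\sum_{k\geq0}U_n^{(k)}\lambda^{-k},\qquad U_n^{(0)}=1,\qquad U_n^{(k)}=2(L^{2k-1})_{n,n-1},
\end{equation}
and the difference operators
\begin{equation}
  \eqalign{
  (\Delta f)_n=f_{n+1}-f_n,\cr
  (Kf)_n=r_{n+1}(f_{n+2}+f_{n+1})-r_n(f_n+f_{n-1}).}
\end{equation}

\begin{prop}
We have $\lambda\Delta U=KU$. If all the $r_n$ are equal to $r$, then $U_n=(1-4r/\lambda)^{-1/2}$.
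\end{prop}
\noindent\emph{Proof}.
The entries of $L^l$ are sums over walks of $l$ steps on $\mathbf{Z}$, in which a step up has weight $1$ and a
step down from $i$ has weight $r_i$. For constant $r$ this gives $U^{(k)}_n={2k\choose k}r^k$, which is the second
assertion. Reversing the walks gives $r_n(L^l)_{n-1,n}=(L^l)_{n,n-1}$. Hence $M=L^{2k}$ satisfies
$2M_{n,n}=U^{(k)}_{n+1}+U^{(k)}_n$, and this also holds for $k=0$. From $L^{2k+1}=ML=LM$ we get
\begin{equation}
  \eqalign{
  (L^{2k+1})_{n+1,n}=M_{n+1,n-1}+r_{n+1}M_{n+1,n+1},\cr
  (L^{2k+1})_{n,n-1}=M_{n+1,n-1}+r_nM_{n-1,n-1}.}
\end{equation}
Subtracting, we find $\Delta U^{(k+1)}=KU^{(k)}$.\finis

Write $V_\lambda=\rmd V/\rmd\lambda$, and let $\oint\rmd\lambda/(2\pi\rmi)$ denote the coefficient of
$\lambda^{-1}$ in an expansion at infinity. For a fixed number $\mu$ we define
\begin{equation}
  \label{Q}
  Q_j=\res\frac{V_\lambda\,U}{(\lambda-\mu)^j},\qquad j\geq0,
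\end{equation}
where the index $n$ is understood. Each $Q_j$ is a polynomial in finitely many $r_{n+k}$, and it vanishes for
$j>p$. The string equation is $Q_0=n/N$, and proposition~1 yields the chain
\begin{equation}
  \label{chain}
  \Delta Q_{j-1}=(K-\mu\Delta)Q_j,\qquad j\geq1.
\end{equation}
These are identities, valid whether or not the string equation holds. On a constant sequence $r$ the polynomial
$Q_0$ takes the value
\begin{equation}
  \label{W}
  W(r)=\res V_\lambda\sqrt{\frac{\lambda}{\lambda-4r}}=\sum_{k=1}^p{2k\choose k}k\,g_{2k}r^k.
\end{equation}

\subsection{Formal solutions in the double scaling limit}
At a critical point of order $m$ we put
\begin{equation}
  \epsilon=N^{-1/(2m+1)},\qquad \frac{n}{N}=\Tc+\epsilon^{2m}x,\qquad \theta=(-1)^{n+1}.
\end{equation}
(Our $\epsilon$ is the $\bar\epsilon$ of~\cite{AMM}.) The shift $n\to n+1$ becomes $x\to x+\epsilon$,
$\theta\to-\theta$. Accordingly we work with expressions $f=A+\theta B$, where $\theta^2=1$ and $A,B$ are formal
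power series in $\epsilon$ whose coefficients are smooth functions of $x$ on an interval. We call $A$ the
\emph{mean part} and $B$ the \emph{alternating part} of $f$. The shifts act as the ring automorphisms
\begin{equation}
  f_{[k]}=\rme^{k\epsilon\partial_x}A+(-1)^k\theta\,\rme^{k\epsilon\partial_x}B.
\end{equation}
Given such an expression $r$, the substitution $r_{n+k}\to r_{[k]}$ turns the $Q_j$ into expressions of the same
kind, which still satisfy~\eref{chain}.

\begin{defi}
The expression $r$ is a formal solution of the string equation if $Q_0=\Tc+\epsilon^{2m}x$.
\end{defi}

The same constructions make sense when the coefficients are differential polynomials, that is, polynomials with
constant coefficients in some indeterminates $u,y,\ldots$ and their derivatives $u',y',u'',\ldots$. We call a
series of this type \emph{reduced} if none of its coefficients has a constant term. A nonconstant differential
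polynomial has a nonzero derivative, as one sees from the highest derivative that occurs in it. Therefore:
\begin{quote}
(I) If $f$ is reduced and the coefficient of $\epsilon^k$ in $f'$ vanishes, then so does the coefficient of
$\epsilon^k$ in $f$.
\end{quote}
The \emph{order} of a series is the lowest exponent of $\epsilon$ that occurs in it. We write $\Or(f)$ for any
series whose order is at least that of $f$, and $\Or(f,g)$ for $\Or(f)+\Or(g)$. Note that
\begin{equation}
  \label{Delta}
  \Delta(A+\theta B)=\epsilon D_1A'-2\theta D_2B,
\end{equation}
where $D_1=(\rme^{\epsilon\partial_x}-1)/(\epsilon\partial_x)$ and $D_2=(\rme^{\epsilon\partial_x}+1)/2$ are
power series in $\epsilon\partial_x$ that begin with $1$. Thus $D_i^{-1}f=f+\Or(\epsilon f)$.

\medskip
\noindent\emph{Remark}.
Definition~1 agrees with the notion of solution in~\cite{AMM}, where the scaled generating function is obtained
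from the equation $I_n=\lambda$ with
\[
  I_n=\lambda U_n^2-r_n(U_n+U_{n-1})(U_n+U_{n+1}).
\]
Indeed, $(\Delta I)_n=(U_{n+1}+U_n)(\lambda\Delta U-KU)_n=0$. A shift-invariant polynomial in finitely many $r_k$
is constant, and setting all $r_k=0$ shows that our $U$ satisfies $I_n=\lambda$. For $r=\rc+\Or(\epsilon)$ this
equation has only one series solution with leading term $U_\mathrm{c}=(1-4\rc/\lambda)^{-1/2}$, because its
linearization at $\epsilon=0$ multiplies the mean part by $2(\lambda-4\rc)U_\mathrm{c}$ and the alternating part
by $2\lambda U_\mathrm{c}$. This remark is not used in the proofs below.

\section{Singular one-cut models and the Painlev\'e~I hierarchy}
\subsection{The chain at the endpoint of the cut}
\begin{defi}
A one-cut model is singular of order $m\geq2$ at $(\rc,\Tc)$ if
\begin{equation}
  \fl
  W(\rc)=\Tc,\qquad W'(\rc)=\cdots=W^{(m-1)}(\rc)=0,\qquad W^{(m)}(\rc)\neq0.
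\end{equation}
\end{defi}
In this section we take $\mu=4\rc$. Differentiation of~\eref{W} shows that the value of $Q_j$ on the constant
sequence $\rc$ is
\begin{equation}
  c_j=\frac{W^{(j)}(\rc)}{2^j(2j-1)!!},
\end{equation}
so that $c_0=\Tc$, $c_1=\cdots=c_{m-1}=0$ and $c_m\neq0$.

\begin{theo}
Let $r=\rc+\sum_{k\geq1}\rt_k(x)\epsilon^{2k}$ be a formal solution for a singular one-cut model of order $m$.
Then $u=\rt_1$ satisfies the $P_I^{m-1}$ equation
\begin{equation}
  c_mG_m(u)=x,
\end{equation}
where $G_0=1$ and $G_1,G_2,\ldots$ are the differential polynomials without constant term given by
$G_{k+1}'=(\rc\partial_x^3+4u\partial_x+2u')G_k$.
\end{theo}
\noindent\emph{Proof}.
First let $r=\rc+\epsilon^2u$ with $u$ an indeterminate. For $f$ without alternating part,
\begin{eqnarray}
  \fl
  (K-4\rc\Delta)f&=\rc(f_{[2]}-3f_{[1]}+3f-f_{[-1]})
     +\epsilon^2\left(u_{[1]}(f_{[2]}+f_{[1]})-u(f+f_{[-1]})\right)\nonumber\\
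  &=\epsilon^3(\rc f'''+4uf'+2u'f)+\Or(\epsilon^4f).
\end{eqnarray}
By~\eref{Delta} the chain becomes
\begin{equation}
  Q_{j-1}'=\epsilon^2(\rc\partial_x^3+4u\partial_x+2u')Q_j+\Or(\epsilon^3Q_j).
\end{equation}
Each $Q_j-c_j$ is reduced, and $Q_m=c_m+\Or(\epsilon^2)$. Induction on $k$ with~(I) therefore shows that the
$G_k$ exist and that
\begin{equation}
  Q_{m-k}=\delta_{k,m}\Tc+\epsilon^{2k}c_mG_k(u)+\Or(\epsilon^{2k+1}),\qquad 0\leq k\leq m.
\end{equation}
Now take $k=m$, substitute $u=\rt_1+\epsilon^2\rt_2+\cdots$ and compare with definition~1.\finis

\subsection{The Br\'ezin-Marinari-Parisi model}
For the potential $V=90\lambda-15\lambda^2+\lambda^3$ of~\cite{BMP90} we have $W(r)=60+60(r-1)^3$. Hence $\rc=1$,
$m=3$ and $c_3=3$, and theorem~1 gives
\begin{equation}
  6\left(u''''+10uu''+5(u')^2+10u^3\right)=x.
\end{equation}

\section{Two-cut models at a merging point}
\subsection{The merging conditions}
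The squares $\sigma,\tau$ of the inner and outer endpoints of a symmetric two-cut support form a stationary
point of
\begin{equation}
  F(\sigma,\tau)=\res V_\lambda\sqrt{(\lambda-\sigma)(\lambda-\tau)}+\frac{T}{2}(\sigma+\tau),
\end{equation}
and the cuts touch when $\sigma=0$. This is the motivation for the following definition from~\cite{AMM}.

\begin{defi}
A model has a merging of two cuts of order $m\geq1$ at $(\rc,\Tc)$, where $\rc>0$, if for $T=\Tc$ and
$(\sigma,\tau)=(0,4\rc)$
\begin{equation}
  \fl
  \partial_\tau F=0,\qquad \partial_\tau^2F\neq0,\qquad
  \partial_\sigma F=\cdots=\partial_\sigma^mF=0,\qquad \partial_\sigma^{m+1}F\neq0.
\end{equation}
\end{defi}

From now on we take $\mu=0$. Put $\wc=\sqrt{\lambda(\lambda-4\rc)}$ and
\begin{equation}
  \label{phi}
  \fl
  q_j=\res\frac{\lambda^{1-j}V_\lambda}{\wc},\qquad
  \varphi_j=\res\frac{(\lambda-4\rc)^{j+1}V_\lambda}{\wc^{2j+1}}=q_j-4\rc q_{j+1}.
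\end{equation}
By proposition~1, $q_j$ is the value of $Q_j$ on the constant sequence $\rc$. Differentiation under the integral
sign gives $2\partial_\tau F=\Tc-q_0$, $2\partial_\sigma F=\Tc-\varphi_0$ and $8\partial_\tau^2F=-W'(\rc)$, while
for $j\geq1$ the derivative $\partial_\sigma^{j+1}F$ is a nonzero multiple of $\varphi_j$. Thus definition~3 says
that
\begin{equation}
  \label{merge}
  \fl
  q_0=\Tc,\qquad q_1=\cdots=q_m=0,\qquad q_{m+1}=-\frac{\varphi_m}{4\rc}\neq0,\qquad W'(\rc)\neq0.
\end{equation}

\subsection{The scaled string equations}
At a merging point $r_n$ is represented by two series,
\begin{equation}
  \label{ab}
  \at=\rc+\sum_{k\geq1}\at_k(x)\epsilon^k,\qquad \bt=\rc+\sum_{k\geq1}\bt_k(x)\epsilon^k,
\end{equation}
the first for odd $n$ and the second for even $n$. Equivalently,
\begin{equation}
  \label{uv}
  r=\rc+\epsilon(v+\theta u),\qquad u=\frac{\at-\bt}{2\epsilon},\qquad v=\frac{\at+\bt-2\rc}{2\epsilon}.
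\end{equation}
We write $Q_j=A_j+\theta B_j$. Then~\eref{ab} is a formal solution if and only if
\begin{equation}
  \label{split}
  A_0=\Tc+\epsilon^{2m}x,\qquad B_0=0.
\end{equation}
In~\cite{AMM} the solution is also required to be symmetric, meaning that $\bt_k=(-1)^k\at_k$ for all $k$. We do
not assume this.

\section{Merging of two cuts and the Painlev\'e~II hierarchy}
Throughout this section we assume~\eref{merge}. We use the first equation in~\eref{split} to eliminate $v$, and
then descend the chain from $Q_{m+1}$ to find the leading term of $B_0$.

\subsection{Elimination of the mean part}
\begin{prop}
There is a reduced series $v=v(\epsilon;u,y)=\Or(\epsilon)$ in two indeterminates $u,y$ for which
\begin{equation}
  \label{mean}
  A_0=\Tc+\epsilon^{2m}y.
\end{equation}
When $u$ and $y$ are replaced by power series with smooth coefficients, it becomes the only power series $v$
that solves~\eref{mean}.
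\end{prop}
\noindent\emph{Proof}.
We have $r_{[k]}=\rc+\epsilon(v+(-1)^k\theta u)+\Or(\epsilon^2)$, and the partial derivatives of the polynomial
$Q_0$ at the constant sequence $\rc$ add up to $W'(\rc)$. Hence
$A_0=\Tc+\epsilon W'(\rc)v+\epsilon^2\Phi(\epsilon;u,v)$, where $\Phi$ is a reduced series in $u,v$.
Equation~\eref{mean} reads
\begin{equation}
  v=\frac{\epsilon^{2m-1}y-\epsilon\,\Phi(\epsilon;u,v)}{W'(\rc)}.
\end{equation}
The right-hand side modulo $\epsilon^{k+1}$ depends only on $v$ modulo $\epsilon^k$. So there is exactly one
solution with either kind of coefficients, and it is obtained by iteration from $v=0$. All the iterates are
reduced and $\Or(\epsilon)$.\finis

\subsection{Leading terms of the chain}
\begin{prop}
For arbitrary power series $u,v$ and all $j\geq1$,
\begin{eqnarray}
  \label{cA}
  A_{j-1}'=4\rc A_j'-2\epsilon uB_j'+\Or(\epsilon A_j,\epsilon^2B_j),\\
  \label{cB}
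  B_{j-1}=2\epsilon uA_j-\epsilon^2\rc B_j''+\Or(\epsilon^2A_j,\epsilon^3B_j).
\end{eqnarray}
\end{prop}
\noindent\emph{Proof}.
Since $r_{[1]}-r=-2\epsilon\theta u+\Or(\epsilon^2)$, Taylor's formula gives
\begin{eqnarray*}
  KA&=r_{[1]}(2A+3\epsilon A')-r(2A-\epsilon A')+\Or(\epsilon^2A)\\
    &=4\epsilon(\rc A'-\theta uA)+\Or(\epsilon^2A),\\
  K(\theta B)&=\theta r_{[1]}\left(\epsilon B'+\frac32\epsilon^2B''\right)
               -\theta r\left(\epsilon B'-\frac12\epsilon^2B''\right)+\Or(\epsilon^3B)\\
    &=2\epsilon^2(\theta\rc B''-uB')+\Or(\epsilon^3B).
\end{eqnarray*}
Insert these formulas and~\eref{Delta} in $\Delta Q_{j-1}=KQ_j$. The mean part is~\eref{cA} and the alternating
part is~\eref{cB}.\finis

\subsection{The Painlev\'e~II hierarchy}
The hierarchy is built from the differential polynomials $R_k(u)$ and $S_k(u)$ without constant term that satisfy
\begin{equation}
  \label{RS}
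  R_0=-\frac{u}{2\rc},\qquad 2\rc S_k'=uR_k',\qquad R_{k+1}=-\rc R_k''+2uS_k.
\end{equation}
They are unique by~(I), and the proof below also shows that they exist. The first ones are
\begin{equation}
  \label{R1}
  S_0=-\frac{u^2}{8\rc^2},\qquad R_1=\frac{u''}{2}-\frac{u^3}{4\rc^2}.
\end{equation}
(In the arXiv text of~\cite{AMM} the formula for $R_0$ has $u_x$ in place of $u$. This is a misprint, since the
values of $S_0$ and $R_1$ given there are~\eref{R1}.)

\begin{theo}
Let~\eref{ab} be a formal solution for a model with a merging of two cuts of order $m$. Then $\bt_1=-\at_1$, and
$\at_1$ satisfies the $P_{II}^m$ equation
\begin{equation}
  \label{PII}
  2\rc\varphi_mR_m(\at_1)+x\at_1=0,
\end{equation}
with $\varphi_m$ given by~\eref{phi}.
\end{theo}
\noindent\emph{Proof}.
First let $u,y$ be indeterminates and let $v$ be the series of proposition~2. Then $A_j-q_j$ and $B_j$ are reduced
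and $\Or(\epsilon)$. In particular $A_1,\ldots,A_m$ are reduced, by~\eref{merge}. Define reduced series
\begin{equation}
  \label{list}
  \cR_0,\ \cS_0,\ \cR_1,\ \cS_1,\ \ldots,\ \cR_{m-1},\ \cS_{m-1},\ \cR_m
\end{equation}
by
\begin{equation}
  B_{m-k}=\epsilon^{2k+1}\varphi_m\cR_k,\qquad A_{m-k}=\epsilon^{2k+2}\varphi_m\cS_k.
\end{equation}
At this stage they might contain finitely many negative powers of $\epsilon$. Let $\nu$ be the smallest of their
orders. Since $A_{m+1}=-\varphi_m/(4\rc)+\Or(\epsilon)$, equation~\eref{cB} with $j=m+1$ gives
\begin{equation}
  \label{s0}
  \cR_0=-\frac{u}{2\rc}+\Or(\epsilon),
\end{equation}
so $\nu\leq0$. For $0\leq k\leq m-1$, equations~\eref{cA} and~\eref{cB} with $j=m-k$ give
\begin{eqnarray}
  \label{s1}
  2\rc\cS_k'=u\cR_k'+\delta_{k,m-1}\frac{y'}{2\varphi_m}+\Or(\epsilon^{\nu+1}),\\
  \label{s2}
  \cR_{k+1}=-\rc\cR_k''+2u\cS_k+\Or(\epsilon^{\nu+1}).
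\end{eqnarray}
To obtain~\eref{s1}, note that the left-hand side of~\eref{cA}, divided by $\epsilon^{2k+2}\varphi_m$, equals
$\epsilon^2\cS_{k+1}'=\Or(\epsilon^{\nu+2})$ if $k<m-1$, and equals $y'/\varphi_m$ by~\eref{mean} if $k=m-1$.

Suppose that $\nu<0$. By~\eref{s0} the coefficient of $\epsilon^\nu$ vanishes in $\cR_0$. If it vanishes in
$\cR_k$ with $k<m$, then it vanishes in $\cS_k$ by~\eref{s1} and~(I), and hence in $\cR_{k+1}$ by~\eref{s2}. So
it vanishes in all the series~\eref{list}, which contradicts the choice of $\nu$.

Thus $\nu=0$, and at $\epsilon=0$ equations~\eref{s0}--\eref{s2} are the recursion~\eref{RS} with one extra term
in the last step. Setting $y=0$ shows that $R_0,S_0,\ldots,R_m$ exist. For general $y$ it follows from~(I) that the
leading coefficients of the series~\eref{list} are
\begin{equation}
  R_0,\ S_0,\ \ldots,\ R_{m-1},\ S_{m-1}+\frac{y}{4\rc\varphi_m},\ R_m+\frac{yu}{2\rc\varphi_m}.
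\end{equation}
The last of these gives the identity
\begin{equation}
  \label{final}
  2\rc B_0=\epsilon^{2m+1}\left(2\rc\varphi_mR_m(u)+yu\right)+\Or(\epsilon^{2m+2}).
\end{equation}

Now substitute $y=x$ and the series $u$ of the given solution. By the first equation in~\eref{split} and the
uniqueness in proposition~2, the series $v$ of that solution is $v(\epsilon;u,x)$. It is $\Or(\epsilon)$, so
$\bt_1=-\at_1$ and $u=\at_1+\Or(\epsilon)$. Since $B_0=0$, equation~\eref{final} gives~\eref{PII}.\finis

\subsection{The quartic model and a sextic model}
For $V=g_2\lambda+g_4\lambda^2$ with $g_2<0$ we have $q_1=g_2+4g_4\rc$ and $q_2=2g_4$. Conditions~\eref{merge}
hold with $m=1$, $\rc=-g_2/(4g_4)$, $\varphi_1=2g_2$ and $W'(\rc)=-4g_2$. For $u=\at_1$ we recover the
Painlev\'e~II equation of~\cite{BI03,AMM},
\begin{equation}
  g_2^2u''=8g_4^2u^3+2g_4xu.
\end{equation}

For $V=-6\lambda-3\lambda^2+\lambda^3$ and $\rc=1$ we find $(q_0,q_1,q_2,q_3)=(12,0,0,3)$ and $W'(1)=96$. This is
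a merging of order $2$ with $\Tc=12$ and $\varphi_2=-12$. Here $S_1=uu''/4-(u')^2/8-3u^4/32$, and theorem~2 gives
the $P_{II}^2$ equation for $f=\at_1/2$ in the form
\begin{equation}
  12\left(f''''-10f^2f''-10f(f')^2+6f^5\right)+xf=0.
\end{equation}

\section{Concluding remarks}
Theorems~1 and~2 contain theorems~2 and~3 of~\cite{AMM}. Both come from the chain~\eref{chain}, based at the
point $\lambda=\mu$ where the eigenvalue density degenerates. Criticality means that the intermediate members of
the chain vanish on the constant sequence $\rc$, and this is what makes the constants of integration vanish. For
merging cuts the outer endpoints enter only through the condition $W'(\rc)\neq0$ in proposition~2.

Like~\cite{AMM}, this paper does not address whether the actual recurrence coefficients have expansions of the
assumed form, or which solution of the Painlev\'e equation they select. These analytic questions have been
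studied by Riemann-Hilbert methods, for example in~\cite{BI03} for the quartic merging and in~\cite{CV07} for the
$P_I^2$ equation.

\end{document}
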